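\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}

\title[Tameness of the Anick automorphism from one identity]{Tameness of the Anick automorphism\\ from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\delta=xz-yt$. Miasnikov and Shestakov recently proved that the
Anick automorphism
$$
f=(x+\delta t,\ y+\delta z,\ z,\ t)
$$
is tame in characteristic different from $2$. We deduce their theorem
from the Taylor expansion of the quadratic polynomial $t-zt^2/2$. The
proof gives sixteen elementary factors over $\ZZ[1/2]$, each fixing $z$,
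and needs no change of coordinates. With one exponent changed from $2$
to $3$, it also proves their second theorem, the tameness of the
Freudenburg--Moser-Jauslin involution, and extends it to
characteristic~$3$.
\end{abstract}

\maketitle

\section{Statement and notation}

An automorphism of a polynomial ring over a commutative ring $R$ is
\emph{elementary} if it sends one variable $v$ to $cv+p$, where $c$ is a
unit of $R$ and $p$ does not involve $v$, and fixes the other variables.
When $c=1$ we denote it by $E_v(p)$. Products of elementary automorphisms
are said to be \emph{tame} over $R$.

Over a field, all automorphisms in two variables are tame, by the
theorems of Jung \cite{Jung} and van der Kulk \cite{vdKulk}. In three
variables and characteristic zero, Shestakov and Umirbaev \cite{SU}
showed that Nagata's automorphism \cite{Nagata} is not tame, although by
a result of Smith \cite{Smith} it becomes tame when a fourth variable is
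adjoined. For a long time the standard candidate for a non-tame
automorphism in four variables was the map of Anick (see \cite{Cohn}),
$$
 f=(x+\delta t,\ y+\delta z,\ z,\ t),\qquad \delta=xz-yt.
$$
It fixes $\delta$, so replacing $\delta$ by $-\delta$ in the formula
gives its inverse. Miasnikov and Shestakov \cite[Theorem~1]{MS}
discovered that $f$ is tame when $2$ is invertible, and wrote a linear
conjugate of $f$ as a product of sixteen elementary maps. We give a
short proof of their theorem, in a form that dispenses with the
conjugation.

\begin{theorem}\label{thm:main}
Over any field $F$ of characteristic different from $2$, the
automorphism $f$ of $F[x,y,z,t]$ is the product of the sixteen
elementary automorphisms listed in Section~\ref{sec:factors}. They all
fix $z$, and the factorization holds over $\ZZ[1/2]$. Thus $f$ is tame
over $F[z]$, and hence over $F$.
\end{theorem}

The idea is that in
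\[
 f(y)=z^2x+(1-zt)y
\]
the coefficient of $y$ is the derivative of $P(t)=t-zt^2/2$. We attach
to $P$ a sequence of maps $\sigma_1,\sigma_2,\dots$, each moving only
two variables. Expanding $P(t+z^my)$ gives an identity that compares
$\sigma_{m+n}$ with $\sigma_m$ (Lemma~\ref{lem:identity}). For $n=1$ the
discrepancy between them is visibly tame, so all the $\sigma_m$ are
tame. Consequently the discrepancy is tame for every $n$. For $m=1$ and
$n=2$ it is $f$, up to two elementary factors. The argument occupies
Sections~\ref{sec:identity} and~\ref{sec:twice} and relies on no earlier
result. Section~\ref{sec:factors} writes out the factors.

The proof in \cite{MS} takes another route. It diagonalizes the form
$yt$, splits $f$ into two commuting flows of Nagata type, and applies
Smith's commutator to each of them. A second and much longer argument,
involving a rescaling and the separation of variables in cubic
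polynomials, is then used in \cite[Theorem~2]{MS} to treat the involution
of Freudenburg and Moser-Jauslin, with $76$ factors over $\ZZ[1/6]$. For
us this involution is simply the case $m=2$, $n=3$, and
Theorem~\ref{thm:fmj} gives $35$ factors over $\ZZ[1/2]$. As in
\cite{MS}, nothing is claimed about either automorphism in
characteristic~$2$.

The maps $\sigma_m$ are not new. They correspond to the variables of
length $2$ studied by Edo and V\'en\'ereau \cite{EV}, who proved such
variables stably tame. Induction on the denominator is a familiar method
in that setting; see also \cite{Ku}. The substitution $t\mapsto t+cy$
followed by division by $c$ is a basic tool of Berson, van den Essen and
Wright \cite[Section~3]{BEW}, who use it to prove stable tameness. What
we add is to use the resulting identity in both directions, so that the
stable tameness of maps in two variables yields the tameness of $f$
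itself.

\medskip
From now on
\[
 R=\ZZ[1/2][z],
\]
and all maps are $R$-endomorphisms of $R[x,y,t]$, written as triples
$\varphi=(\varphi(x),\varphi(y),\varphi(t))$. Identities between them
pass to $F$ under the homomorphism $\ZZ[1/2]\to F$. Products are taken
as in \cite{MS}, by the rule $(\varphi\chi)(p)=\varphi(\chi(p))$. In
other words, the triple of $\varphi\chi$ is obtained by substituting the
triple of $\varphi$ into that of $\chi$. We write $\bar\varphi$ for the
conjugate of $\varphi$ by the interchange of $x$ and $y$. This operation
respects products and takes elementary maps to elementary maps.

\section{A Taylor identity}\label{sec:identity}

Put $P(t)=t-zt^2/2$. Fix $N\geq1$ and a polynomial $G(t)=t+zg(t)$, with
$g\in R[t]$, such that
\[
 G(P(t))\equiv t\pmod{z^N}.
\]
Such a $G$ exists by induction on $N$. For $N=1$ take $G=t$; if
$G(P(t))=t+z^Ne(t)$, then $G-z^Ne$ serves for $N+1$. For $1\leq m\leq N$
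define
\[
 \sigma_m=\left(\frac{G(P(t)+z^mx)-t}{z^m},\ \ y,\ \ P(t)+z^mx\right).
\]
The first entry is a polynomial by the choice of $G$.

\begin{lemma}\label{lem:identity}
Let $m,n\geq1$ and $m+n\leq N$. Put $\mu_{m,n}=(X,Y,t)$, where
\[
 Y=z^nx+(1-zt)y-\tfrac12z^{m+1}y^2,\qquad
 X=\frac{G(P(t)+z^mY)-t-z^my}{z^{m+n}}.
\]
Then $X$ is a polynomial, and
\begin{equation}\label{eq:identity}
 \boxed{\,E_t(z^my)\,\sigma_{m+n}\,E_y(z^nx)=\mu_{m,n}\,\bar\sigma_m.\,}
\end{equation}
\end{lemma}

\begin{proof}
Expanding $P$ gives
\[
 P(t+z^my)+z^{m+n}x=P(t)+z^mY.
\]
Call this polynomial $w$. Then $E_t(z^my)\,\sigma_{m+n}=(X,y,w)$, so $X$
is a polynomial. The two sides of \eqref{eq:identity} are
\[
 (X,\ y+z^nX,\ w)\qquad\text{and}\qquad
 \Bigl(X,\ \frac{G(w)-t}{z^m},\ w\Bigr),
\]
and they agree by the definition of $X$.
\end{proof}

\section{Using the identity twice}\label{sec:twice}

We first solve \eqref{eq:identity} for $\sigma_{m+n}$, with $n=1$.

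\begin{lemma}\label{lem:sigma}
Each $\sigma_m$ is a product of $5m-2$ elementary automorphisms.
\end{lemma}

\begin{proof}
The last entry of $\sigma_1$ is $w=t+z(x-t^2/2)$, and its first entry is
$x-t^2/2+g(w)$. Hence
\begin{equation}\label{eq:base}
 \sigma_1=E_x(-t^2/2)\,E_t(zx)\,E_x(g(t)).
\end{equation}
Now let $1\leq m<N$. Modulo $z^{m+1}$ we have
$G(P(t)+z^my)\equiv G(P(t))+z^my\equiv t+z^my$, so
\[
 H_m(y,t)=\frac{G(P(t)+z^my)-t-z^my}{z^{m+1}}
\]
is a polynomial. In terms of $x'=x-ty-z^my^2/2$, the first two entries
of $\mu_{m,1}$ are $X=x'+H_m(Y,t)$ and $Y=y+zx'$. Thus $\mu_{m,1}$ is a
product of three elementary maps, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:step}
 \sigma_{m+1}=E_t(-z^my)\,
 \underbrace{E_x(-ty-z^my^2/2)\,E_y(zx)\,E_x(H_m(y,t))}_{\mu_{m,1}}\,
 \bar\sigma_m\,E_y(-zx).
\end{equation}
The lemma follows by induction on $m$.
\end{proof}

We can now solve \eqref{eq:identity} for $\mu_{m,n}$ instead.

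\begin{lemma}\label{lem:tame}
Let $n\geq2$, and let $\varphi$ be an automorphism of $R[x,y,t]$ over
$R$ with
\[
 \varphi(y)=z^nx+(1-zt)y,\qquad \varphi(t)=t.
\]
Then $\varphi$ is tame over $R$. More precisely, with $N=2n-1$, there is
an elementary automorphism $\varepsilon$ fixing $y$ and $t$ such that
\begin{equation}\label{eq:word}
 \varphi=E_x(y^2/2)\,E_t(z^{n-1}y)\,\sigma_{2n-1}\,E_y(z^nx)\,
 \bar\sigma_{n-1}^{\,-1}\,\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
For $m=n-1$ we have $Y=z^n(x-y^2/2)+(1-zt)y$. Therefore
$\alpha=E_x(y^2/2)\,\mu_{n-1,n}$ agrees with $\varphi$ on $y$ and $t$.
By \eqref{eq:identity}, $\alpha$ is the product preceding $\varepsilon$
in \eqref{eq:word}, which is a tame automorphism by
Lemma~\ref{lem:sigma}. Now $\varepsilon=\alpha^{-1}\varphi$ is an
automorphism of the polynomial ring in the single variable $x$ over the
domain $R[y,t]$. It therefore sends $x$ to $cx+p(y,t)$ with $c$ a unit
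of $R$, that is, it is elementary.
\end{proof}

The case $n=2$ applies to $f$, so the Anick automorphism is tame over
$R$.

\section{The list of factors}\label{sec:factors}

For $n=2$ we need $N=3$, and we may take
\[
 g(t)=\tfrac12(t^2+zt^3),\qquad G(t)=t+\tfrac12zt^2+\tfrac12z^2t^3.
\]
Indeed, modulo $z^3$,
\[
 G(P(t))\equiv \bigl(t-\tfrac12zt^2\bigr)+\tfrac12z(t^2-zt^3)+\tfrac12z^2t^3=t.
\]
Let $H_1$ and $H_2$ be the corresponding polynomials from the proof of
Lemma~\ref{lem:sigma}. Row $i$ of the table defines
$\varepsilon_i=E_v(p)$, and we claim that
$f=\varepsilon_1\varepsilon_2\cdots\varepsilon_{16}$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}rcl@{\hspace{4em}}rcl@{}}
\toprule
$i$ & $v$ & $p$ & $i$ & $v$ & $p$\\
\midrule
1 & $x$ & $\tfrac12y^2$        & 9  & $y$ & $H_1(x,t)$\\
2 & $t$ & $(z-z^2)y$           & 10 & $x$ & $-\tfrac12t^2$\\
3 & $x$ & $-ty-\tfrac12z^2y^2$ & 11 & $t$ & $zx$\\
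4 & $y$ & $zx$                 & 12 & $x$ & $g(t)-zy$\\
5 & $x$ & $H_2(y,t)$           & 13 & $y$ & $(z^2-z)x-g(t)$\\
6 & $t$ & $-zx$                & 14 & $t$ & $-zy$\\
7 & $y$ & $-tx-\tfrac12zx^2$   & 15 & $y$ & $\tfrac12t^2$\\
8 & $x$ & $zy$                 & 16 & $x$ & $\bigl(ty-H_1(y,t)\bigr)/z$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Substitute \eqref{eq:base} and \eqref{eq:step} into \eqref{eq:word} with
$n=2$. This gives $1+1+13+1+3+1=20$ factors. Combine neighbors that move
the same variable, using $E_v(p)E_v(q)=E_v(p+q)$. Two factors combine to
form row~2, two form row~12, and three form row~13. We are left with
$f=\varepsilon_1\cdots\varepsilon_{15}\,\varepsilon$.

To identify $\varepsilon$, note that $y=(1+zt)f(y)-z^2f(x)$. For the map
$\alpha$ in the proof of Lemma~\ref{lem:tame} this gives
\[
 \alpha(x)=\frac{G\bigl(P(t)+zf(y)\bigr)-t-zy}{z^3}
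 =f(x)+\frac{H_1(f(y),t)-tf(y)}{z}.
\]
Applying $\alpha^{-1}$, which sends $f(y)$ to $y$ and $f(x)$ to
$\varepsilon(x)$, we see that the entry in row~16 is a polynomial and
that $\varepsilon=\varepsilon_{16}$. All sixteen factors are elementary
over $R=\ZZ[1/2][z]$, and the theorem follows on passing to $F$.
\end{proof}

The list can be shortened. Rows~1 and~2 commute, so rows~1 and~3 can be
combined. So can rows~8 and~10, because
$\varepsilon_9\varepsilon_{10}=\varepsilon_{10}\,E_y(H_1(x+t^2/2,t))$.
Hence fourteen factors suffice. We do not claim that this number is
minimal.

\section{The involution of Freudenburg and Moser-Jauslin}\label{sec:fmj}

Consider the automorphisms of $F[a,b,x,y]$ given, in this order of the
variables, by
\[
 \psi=\bigl(a,\ b,\ (1-ab)x+a^3y,\ -b^3x+(1+ab+a^2b^2)y\bigr),
 \qquad \iota=(b,a,y,x).
\]
The involution $\tau=\psi\iota$ belongs to the nonlinearizable action of
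$S_3$ on $\mathbb C^4$ found in \cite{FMJ}. Lamy and Przytycki \cite{LP}
raised the question of its tameness, and Miasnikov and Shestakov
\cite[Theorem~2]{MS} proved it tame in characteristic other than $2$
and~$3$.

\begin{theorem}\label{thm:fmj}
Over any field of characteristic different from $2$, both $\psi$ and
$\tau$ are tame. The map $\psi$ is a product of $35$ elementary
automorphisms that fix $b$ and are defined over $\ZZ[1/2]$.
\end{theorem}

\begin{proof}
Rename $a,b$ as $t,z$. The map $\psi$ acts on $x,y$ by a matrix of
determinant $1$ over $\ZZ[z,t]$, so it is an automorphism of $R[x,y,t]$
fixing $t$. Inverting the matrix gives
\[
 \psi^{-1}(y)=z^3x+(1-zt)y.
\]
Apply Lemma~\ref{lem:tame} to $\psi^{-1}$ with $n=3$. By
Lemma~\ref{lem:sigma}, the word \eqref{eq:word} has $1+1+23+1+8+1=35$
elementary factors, and so does its inverse. Finally $\iota$ is linear,
so $\tau$ is tame as well.
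\end{proof}

\section{Use of AI}

This note, including its proofs, was produced by an AI system. No
computer algebra was used, and no step depends on a machine computation.

\end{document}
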